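# Online Network Design Beyond Proper Functions: A Squared-Logarithmic Lower Bound and Polylogarithmic Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online network design in which the family of cuts that must be crossed grows over time. For families given by proper functions, Qian, Umboh, and Williamson [22] obtained a deterministic logarithmic competitive ratio. Offline, the primal-dual method passes without loss from proper functions to uncrossable families, and this is how it reaches higher connectivity. We show that there is no such passage online. For uncrossable families on $n$ vertices, every deterministic algorithm has ratio $\Omega(n)$ and every randomized algorithm has ratio $\Omega(\log^2 n)$, even if it is given an optimal fractional solution in advance. These bounds hold already for ring families, for which we give an $O(\log^3 n)$-competitive algorithm. We also extend the algorithm to all crossing families, with a polylogarithmic ratio.

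## 1 Introduction

Many network design problems can be stated with cuts. We are given an undirected graph $G=(V,E)$, costs $c_e\ge 0$, and a family $\mathcal F$ of vertex sets, and we must buy a cheap set of edges that crosses every member of $\mathcal F$. In the *online* version the family grows in time steps, every step must be served at once, and no purchase can be revoked. An algorithm is *$\alpha$-competitive* if, on every input fixed in advance, its expected cost after each step is at most $\alpha$ times the optimal cost for the current family.

Offline, the primal-dual method covers two classes of families within a factor of 2. Goemans and Williamson [14] handle families defined by *proper* functions, which include the Steiner forest problem. Williamson, Goemans, Mihail, and Vazirani [23] handle the larger class of *uncrossable* families. The larger class is what higher connectivity needs, since the cuts that block one more unit of connectivity form an uncrossable family. The algorithms of [13, 23] for the generalized Steiner network problem consist of one such covering phase per unit.

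The online theory stops at the first class. For Steiner trees with $k$ terminals the optimal ratio is $\Theta(\log k)$, by Imase and Waxman [18]. Berman and Coulston [4] matched this bound for Steiner forests. Qian, Umboh, and Williamson [22] matched it, deterministically, for any sequence of proper functions. They asked whether the algorithms of [13, 23] can be brought online in the same way. The natural first step would be their theorem with "uncrossable" in place of "proper".

As a running example, consider *single-pair augmentation of a decaying network*. A free network joins $s$ to $t$, and it loses edges over time. We must always own enough edges of $G$ to raise the $s$-$t$ edge connectivity one above that of the surviving free network. The sets to be crossed are the minimum $s$-$t$ cuts of the free network. They are closed under union and intersection; such a family is called a *ring*. We consider decay under which a minimum cut stays a minimum cut, so that the ring grows. Offline, this is a shortest path problem.

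A small instance shows the difficulty. There are two left edges and two right edges, and at first any left edge together with any right edge is feasible. Then one of the two matchings between left and right is chosen at random, and only matched pairs stay feasible. An algorithm that owns just one pair must buy again with probability $1/2$. Yet the fractional solution with value $1/2$ on every edge is optimal throughout.

Our main result is that the theorem of [22] fails for uncrossable families, even if randomization is allowed. We complement it with upper bounds.

| Families | Deterministic | Randomized |
|---|---|---|
| Proper [18, 22] | $\Theta(\log k)$ | $\Theta(\log k)$ |
| Ring | $\Omega(n)$ | $\Omega(\log^2 n)$ and $O(\log^3 n)$ |
| Crossing | $\Omega(n)$ | $\Omega(\log^2 n)$ and $O(\log^{10} n)$ |
| Uncrossable | $\Omega(n)$ | $\Omega(\log^2 n)$ |

The last three rows are proved here. The $\Omega(\log^2 n)$ bound and the upper bounds are the substance; the $\Omega(n)$ bound is a standard adversary argument. We know of no earlier superlogarithmic randomized lower bound for these classes. Any family of cuts can be covered *fractionally* online within $O(\log n)$ [1], so the bound separates fractional from integral online network design. In our instance the fractional problem is trivial, and the whole loss comes from rounding.

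These results fall short of a full answer to the question in [22], in two respects. First, we have no polylogarithmic upper bound for all uncrossable families. Second, our lower bound is for the model of [22] in which cut families arrive. It does not apply when the requests are vertex pairs in a network that is known in advance, and we do not determine the ratio of that problem.

Here is the idea of the lower bound. We chain $L$ copies of a wide version of the small instance, with $q$ edges in each. Revealing a random matching between two neighboring copies, one bit at a time, forces $\Omega(\log q)$ purchases. It also fuses the two copies into $q$ strands of twice the length. No edge has become more likely than any other to be in the optimum, so the same game can be played on the longer strands. The algorithm therefore pays $\Omega(\log q)$ times the optimum at each of $\log L$ scales, while the graph has only $O(qL)$ vertices.

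The algorithm for rings describes a path by its midpoint, the midpoints of its halves, and so on. It draws each midpoint with probability proportional to the *geometric mean* of the weights of the two halves. With this choice, the expected cost of repairs at every scale is controlled by the decrease of one potential. The losses at different scales then add instead of multiplying.

Section 2 gives definitions. Section 3 proves the lower bounds, Section 4 presents the algorithm for rings, and Section 5 extends it to crossing families. Section 6 lists open questions.

We close with the nearest related work. For pairwise requirements up to $r_{\max}$, Gupta, Krishnaswamy, and Ravi [15] obtained ratio $\tilde O(r_{\max}\log^3 n)$. Hajiaghayi and Seddighin [16] obtained ratio $\mathrm{polylog}(n)/\varepsilon$ when connectivity may fall short by a factor $1+\varepsilon$. Optimal $O(\log n)$ ratios are known for tree augmentation [21] and connectivity augmentation [10, 11], and Hathcock, Subramanian, Umboh, and Zlatin [17] treat the latter problem with arriving cuts. In all these papers, a graph given in advance determines which cuts can ever be requested.

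Several of our tools are borrowed. Halving a set of candidates is the usual lower bound device for online covering [2]; what we add is its reuse at every scale on the same edges. Random recursive midpoints appear in the Lipschitz shortest path algorithm of Kumabe and Yoshida [20], and Bamas, Li, and Rohwedder [3] round over general dynamic programs offline. Our rule for keeping a midpoint is the "shrinking dartboard" of Geulen, Vöcking, and Winkler [12]. Weighting each scale separately is familiar from metrical task systems [6]. Section 5 uses height reduction [24] and a reduction to online group Steiner trees in the manner of [5].

## 2 Preliminaries

Let $n=|V|$, and let $\delta(S)$ be the set of edges with exactly one end in $S$. We may keep only the cheapest edge between any two vertices. A set $F\subseteq E$ **covers** a family $\mathcal F$ if $F\cap\delta(S)\ne\emptyset$ for all $S\in\mathcal F$. In **time step** $i$ we receive a family $\mathcal F_i\supseteq\mathcal F_{i-1}$ of nonempty proper subsets of $V$, which $E$ covers. We must add edges to $F$ so that it covers $\mathcal F_i$. Let $OPT_i$ be the least cost of a cover of $\mathcal F_i$. Its linear programming relaxation is

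$$(LP_i)\qquad \min \sum_{e\in E} c_ex_e\quad\text{subject to}\quad \sum_{e\in\delta(S)}x_e\ge 1\ \ (S\in\mathcal F_i),\qquad x\ge 0 .$$

We use the following classes. In an online instance, every $\mathcal F_i$ belongs to the class in question.

- $\mathcal F$ is **uncrossable** if for all $X,Y\in\mathcal F$, either $X\cap Y,X\cup Y\in\mathcal F$ or $X-Y,Y-X\in\mathcal F$.
- $\mathcal F$ is **intersecting** if $X\cap Y,X\cup Y\in\mathcal F$ whenever $X,Y\in\mathcal F$ meet.
- $\mathcal F$ is **crossing** if $X\cap Y,X\cup Y\in\mathcal F$ whenever $X,Y\in\mathcal F$ meet and $X\cup Y\neq V$.
- $\mathcal F$ is an **$(s,t)$-ring** if it is closed under union and intersection and every member contains $s$ but not $t$.

A ring belongs to all three of the other classes. It remains uncrossable if we add the complements of its members, so nothing changes if one insists on symmetric families.

Our algorithms access $\mathcal F_i$ through an oracle. Given two sets of at most three vertices, it reports whether some member contains the first and avoids the second. The lower bounds hold even if $\mathcal F_i$ is given in full and running time is unlimited.

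An ordered pair $(u,v)$ is **free** for a ring if every member containing $u$ also contains $v$. This relation is reflexive and transitive, and it can only shrink as the ring grows.

**Lemma 2.1.** *A set $F$ covers an $(s,t)$-ring if and only if there is a walk from $s$ to $t$ in which each step is a free pair or an edge of $F$.*

*Proof.* Such a walk leaves every member, and it cannot do so along a free pair.

Conversely, let $R$ be the set of vertices reachable from $s$, and suppose that $t\notin R$. Every $u\in R$ lies in some member, since otherwise $(u,t)$ would be free. Let $M_u$ be the smallest member containing $u$. Then $(u,v)$ is free for all $v\in M_u$, so $M_u\subseteq R$. Hence $R=\bigcup_{u\in R}M_u$ is a member, and no edge of $F$ crosses it. ∎

## 3 The Lower Bound and Its Analysis

### 3.1 The Instance

Fix integers $q$ and $L$. The graph has vertices $s$, $t$, and $u_{j,a},v_{j,a}$ for $1\le j\le L$ and $1\le a\le q$. Its edges are the pairs $e_{j,a}=u_{j,a}v_{j,a}$, each of cost 1. The edges with first index $j$ form **layer** $j$. Between layers $j$ and $j+1$ lies **junction** $j$, at which certain pairs $(a,b)$ are **compatible**.

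Let $A$ consist of the following arcs:

- $s\to u_{1,a}$ and $v_{L,a}\to t$ for every $a$;
- $v_{j,a}\to u_{j+1,b}$ for every pair $(a,b)$ compatible at junction $j$.

The family $\mathcal R(A)$ consists of the sets that contain $s$, avoid $t$, and have no leaving arc in $A$. It is an $(s,t)$-ring, and it grows when arcs are deleted.

A set $F$ covers $\mathcal R(A)$ exactly when $t$ can be reached from $s$ using $A$ and $F$; if it cannot, the reachable set is an uncovered member. No arc leaves a vertex $u_{j,a}$. Therefore:

> $F$ is feasible if and only if it contains one edge from each layer such that consecutive edges are compatible.

This is an instance of the running example. Let the free network have the edges $su_{1,a}$ and $v_{L,a}t$, and its own path $s,u_{j+1,b},v_{j,a},t$ for each compatible pair. An $s$-$t$ cut meets such a path three times if the arc $v_{j,a}\to u_{j+1,b}$ leaves the cut, and once otherwise. So the minimum cuts are the members of $\mathcal R(A)$, and deleting an arc at a junction amounts to the failure of its path.

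We now describe a random input. Let $m$ be even and put $q=L=2^m$, so that $n=2\cdot 4^m+2$. For each junction $j$, draw uniformly random bijections
$$\alpha_j,\beta_j:\{1,\dots,q\}\to\{0,1\}^m,$$
all independent. At **resolution** $z$, the pair $(a,b)$ is compatible at junction $j$ if $\alpha_j(a)$ and $\beta_j(b)$ agree in their first $z$ bits. Thus all pairs are compatible at resolution 0, and the compatible pairs form a perfect matching at resolution $m$.

The **level** of junction $j$ is the largest $h$ such that $2^h$ divides $j$. In the first time step every junction has resolution 0. Then come **phases** $h=0,1,\dots,m-1$. Phase $h$ has steps $z=1,\dots,m$, and step $z$ raises every junction of level $h$ to resolution $z$. At that step we also tell the algorithm the first $z$ bits of all labels at these junctions, which can only help it.

### 3.2 The Analysis

**Theorem 3.1.** *For online covering of ring families with unit costs, every randomized algorithm has competitive ratio $\Omega(\log^2 n)$. This holds even if the algorithm is given in advance a vector that is optimal for every $(LP_i)$. Every deterministic algorithm has competitive ratio $\Omega(n)$.*

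By Yao's principle, it suffices for the first claim to fix a deterministic algorithm and run it on the random input. Lemma 3.2 identifies the optimum. Lemma 3.3 shows that the algorithm must complete $\Omega(m)$ new strands beside a junction, unless it already owned very many. We then sum over junctions and phases.

**Lemma 3.2.** *In every time step $OPT_i=L$, and the vector with all entries $1/q$ is optimal for $(LP_i)$.*

*Proof.* At the end every junction is a perfect matching. The edges then split into $q$ disjoint feasible solutions of cost $L$, and these are feasible at all earlier times too. The given vector is their average.

For each $j$, consider the set containing $s$, all vertices of layers before $j$, and all $u_{j,a}$. It is always a member, and the edges crossing it are those of layer $j$. So every fractional solution costs at least $L$. ∎

Fix a phase $h$, and divide the layers into consecutive **blocks** of $2^h$ layers. The junctions inside a block have level below $h$, so they are perfect matchings when the phase begins. They partition the edges of the block into $q$ **strands**, each with one edge in every layer.

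A junction $j$ of level $h$ lies between a left block and a right block. There are $L/2^{h+1}$ such junctions, and no two share a block. Give a left strand the label $\alpha_j(a)$, where $e_{j,a}$ is its last edge. Give a right strand the label $\beta_j(b)$, where $e_{j+1,b}$ is its first edge. After step $z$, feasibility forces the algorithm to own an entire left strand and an entire right strand whose labels agree in $z$ bits.

Call a strand **old** if at least half of its edges were bought before the phase. Call it **new** once it is entirely bought, provided that it is not old. A junction of level $h$ is **good** if its two blocks together have at most $2^{m/4}$ old strands.

**Lemma 3.3.** *Condition on any history before phase $h$ in which a junction $j$ of level $h$ is good. The expected number of new strands in its two blocks at the end of the phase is at least $(m-2)/4$.*

*Proof.* Let $W_0$ be the set of old strands in the two blocks. Let $W_z$ be the set of strands there that are old or new after step $z$, and let $N_z=|W_z|-|W_0|$. For a set $W$ of strands, define
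$$\psi_z(W)=|W|-(\text{the number of distinct $z$-bit prefixes among the labels of } W).$$
This quantity is nonnegative and nonincreasing in $z$. Adding one strand raises it by at most 1. It is at most the number of pairs in $W$ with equal $z$-bit prefixes.

The bijections $\alpha_j,\beta_j$ are independent of the history before the phase. So two given old strands have equal $(m/2)$-bit prefixes with probability at most $2^{-m/2}$. Since $|W_0|\le 2^{m/4}$, we get $\mathbb E[\psi_{m/2}(W_0)]\le 1/2$. Therefore
$$\mathbb E[\psi_{m/2}(W_{m/2})]\le \tfrac12+\mathbb E[N_{m/2}]. \tag{1}$$

Now let $m/2\le z<m$, and condition on everything revealed through step $z$. This determines $W_z$, which contains a left strand and a right strand with the same $z$-bit prefix. The next bits of these two labels are uniform and independent, because one comes from $\alpha_j$ and the other from $\beta_j$. With probability $1/2$ they differ, and then $\psi_{z+1}(W_z)\le\psi_z(W_z)-1$. Taking into account the strands completed in step $z+1$, we obtain
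$$\mathbb E[\psi_{z+1}(W_{z+1})]\le\mathbb E[\psi_z(W_z)]-\tfrac12+\mathbb E[N_{z+1}-N_z]. \tag{2}$$

Adding (1) and the $m/2$ inequalities (2) gives
$$0\le\mathbb E[\psi_m(W_m)]\le \tfrac12-\tfrac m4+\mathbb E[N_m].\qquad ∎$$

*Proof of Theorem 3.1.* Let $C$ be the total cost of the algorithm, and suppose first that $\mathbb E[C]\le L\,2^{m/4}/8$.

If a junction of level $h$ is not good, more than $2^{m/4}\,2^{h-1}$ edges have been bought in its blocks. So the expected number of such junctions is at most
$$\frac{\mathbb E[C]}{2^{m/4}\,2^{h-1}}\le \frac{L}{2^{h+2}}.$$
Hence the expected number of good junctions of level $h$ is at least $L/2^{h+2}$.

The strands of a phase are edge-disjoint, and a new strand costs at least $2^{h-1}$ *during that phase*. By Lemma 3.3, the expected cost of phase $h$ is at least
$$\frac{L}{2^{h+2}}\cdot 2^{h-1}\cdot\frac{m-2}{4}=\frac{L(m-2)}{32}.$$
We sum this over the $m$ phases. Including the case that we set aside, we conclude that
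$$\mathbb E[C]\ \ge\ L\cdot\min\left\{\frac{m(m-2)}{32},\ \frac{2^{m/4}}{8}\right\}.$$
Since $m=\Theta(\log n)$, Lemma 3.2 gives the first two claims. Other values of $n$ are reached by adding isolated vertices.

For the deterministic bound take $L=1$. As long as some edge is unbought, delete the arc $s\to u_{1,a}$ for every bought edge $e_{1,a}$. The algorithm must then buy another edge. In the end it owns all $q=(n-2)/2$ edges, although the last one alone is feasible. ∎

## 4 An Algorithm for Rings and Its Analysis

### 4.1 The Algorithm

We first design an algorithm with a **budget** $B>0$. It must cover the $(s,t)$-ring $\mathcal F_i$ for as long as $OPT_i\le B$.

Discard the edges of cost above $B$. Give each remaining edge the length $\ell_e=\max\{1,\lceil nc_e/B\rceil\}$, which is at most $n$. Replace it by two directed paths on new internal vertices, one in each direction, each with $\ell_e$ arcs. We call these arcs **pieces**. The algorithm *marks* pieces, and it buys $e$ once all pieces of one of its two paths are marked. Thus its cost is at most $B/n$ per marked piece.

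Put $N=n^3$. There are at most $N$ vertices and fewer than $N$ pieces. A new vertex $v$ belongs to no free pair except $(v,v)$. From now on, a **walk** consists of free pairs and pieces.

A walk from $s$ to $t$ that enters the path of an edge must traverse all of it. So if its pieces are marked, the bought edges cover $\mathcal F_i$, by Lemma 2.1. Conversely, if $OPT_i\le B$, the same lemma gives a simple path with fewer than $n$ edges and cost at most $B$. That path is a walk with at most $2n$ pieces. Let $D=\lceil\log_2 2n\rceil$.

An **option** for $(u,v)$ is one of the following:

- the empty option, if $(u,v)$ is free;
- a piece $(x,y)$ such that $(u,x)$ and $(y,v)$ are free.

For the current ring, define **weights** by letting $Z_0(u,v)$ be the number of options for $(u,v)$, and
$$Z_d(u,v)=\sum_{w}\sqrt{Z_{d-1}(u,w)\,Z_{d-1}(w,v)}\qquad(1\le d\le D).$$

A **plan** for $(u,v,0)$ is an option. A plan for $(u,v,d)$ with $d\geq 1$ is a **midpoint** $w$, together with plans for $(u,w,d-1)$ and $(w,v,d-1)$. A plan describes a walk from $u$ to $v$ with at most $2^d$ pieces.

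When $Z_d(u,v)>0$, we **draw** a plan as follows. If $d=0$, choose an option uniformly. Otherwise choose $w$ with probability
$$p(w)=\frac{\sqrt{Z_{d-1}(u,w)\,Z_{d-1}(w,v)}}{Z_d(u,v)},$$
and draw the two subplans independently. Whenever we draw a plan, we mark its pieces.

The algorithm maintains one plan for $(s,t,D)$. It draws this plan in its first step and calls Update on it in every later step. It **expires** when $Z_D(s,t)$ becomes zero. Below, $Z$ denotes the weights of the previous step and $Z'$ those of the current step.

> **Update** (a plan for $(u,v,d)$, where $Z'_d(u,v)>0$)
>
> 1. If $d=0$, keep the option if it is still an option. Otherwise draw a new one.
> 2. If $d\ge1$, let $w$ be the midpoint and put
> $$\rho(w)=\sqrt{\frac{Z'_{d-1}(u,w)\,Z'_{d-1}(w,v)}{Z_{d-1}(u,w)\,Z_{d-1}(w,v)}}.$$
> With probability $\rho(w)$, keep $w$ and Update both subplans. Otherwise draw a new plan for $(u,v,d)$ using $Z'$.

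Each time step takes polynomially many oracle calls and arithmetic operations, counting square roots among the latter.

### 4.2 The Analysis

**Theorem 4.1.** *There is a randomized $O(\log^3 n)$-competitive algorithm for online covering of $(s,t)$-rings. It uses polynomially many operations per time step.*

The potential is $\ln Z_D(s,t)$. Lemma 4.2 bounds its range, and Lemma 4.3 charges each update to its decrease. Lemma 4.4 combines the two, and the theorem follows by doubling the budget.

**Lemma 4.2.** *The weights never increase over time. The weight $Z_d(u,v)$ is positive if and only if some walk from $u$ to $v$ has at most $2^d$ pieces. In that case $1\le Z_d(u,v)\le N^{d+1}$.*

*Proof.* We use induction on $d$. For $d=0$, the claims hold because the free relation is reflexive, transitive, and shrinking. For $d\ge1$, a walk has at most $2^d$ pieces exactly when it splits at a vertex into two walks with at most $2^{d-1}$ pieces each. Moreover, $Z_d(u,v)$ is a sum of at most $N$ terms, each either zero or in $[1,N^d]$. ∎

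In particular $\rho(w)\le 1$. Also, a midpoint is kept only if both new weights are positive, so Update is well defined.

**Lemma 4.3.** *Suppose that a plan for $(u,v,d)$ is distributed as if drawn using $Z$, and that $Z'_d(u,v)>0$. Let $\Delta=\ln\big(Z_d(u,v)/Z'_d(u,v)\big)$. After Update, the plan is distributed as if drawn using $Z'$. The expected number of pieces in the plans drawn during Update is at most $(d+1)2^d\Delta$.*

*Proof.* We use induction on $d$. For $d=0$, the option is kept with probability $e^{-\Delta}$, and a kept option is uniform among the surviving ones. We draw at most one piece, with probability $1-e^{-\Delta}\le\Delta$.

Let $d\ge1$, and let $p$ and $p'$ be the old and new distributions of the midpoint. By the definition of $\rho$,
$$p(w)\rho(w)=e^{-\Delta}p'(w). \tag{3}$$
So the midpoint is kept with probability $e^{-\Delta}$, and conditioned on this it has distribution $p'$.

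Given $w$, the coin is independent of the two subplans. By induction, after their updates the subplans are independent and correctly distributed. If the midpoint is not kept, the plan is drawn afresh. In both cases it has the claimed distribution.

Drawing afresh contributes at most $2^d(1-e^{-\Delta})\le 2^d\Delta$ pieces in expectation. If $w$ is kept, the logarithmic decreases of the two subproblems add up to $2\ln(1/\rho(w))$. By induction, the two recursive calls contribute at most
$$\sum_w p(w)\rho(w)\cdot d\,2^{d-1}\cdot 2\ln\frac1{\rho(w)}=d\,2^d\sum_w p(w)\,\phi(\rho(w)),$$
where $\phi(x)=x\ln(1/x)$ and $\phi(0)=0$.

The function $\phi$ is concave, and $\sum_w p(w)\rho(w)=e^{-\Delta}$ by (3). By Jensen's inequality, the last sum is at most $\phi(e^{-\Delta})\le\Delta$. Adding the two contributions proves the lemma. ∎

**Lemma 4.4.** *The algorithm with budget $B$ covers $\mathcal F_i$ until it expires, and it does not expire while $OPT_i\le B$. Its expected total cost is $O(B\log^3 n)$.*

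*Proof.* By Lemma 4.3, the maintained plan is always a walk for the current ring, and all its pieces are marked. Together with Lemma 4.2 and the choice of $D$, this gives the first sentence.

The first plan has at most $2^D$ pieces. The values of $\Delta$ for $(s,t,D)$ telescope, and by Lemma 4.2 their sum is at most $(D+1)\ln N$. So the expected number of marked pieces is at most
$$2^D\big(1+(D+1)^2\ln N\big).$$
Each costs at most $B/n$, and $2^D<4n$. ∎

*Proof of Theorem 4.1.* Buy all edges of cost zero at the start. By Lemma 2.1, we can find $OPT_i$ by a shortest path computation.

When $OPT_i$ first becomes positive, start the algorithm with budget $OPT_i$. Whenever a run with budget $B$ expires, we have $OPT_i>B$, and we start a new run with budget $\max\{2B,OPT_i\}$. The budgets depend only on the input, they at least double, and the current one is at most $2\,OPT_i$. Summing the bound of Lemma 4.4 over the runs completes the proof. ∎

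## 5 Online Network Design with Crossing Families

We now turn to crossing families, the class behind Frank's kernel systems [8]. It includes rings, laminar families, and the minimum cuts of any connected graph. Here the family is not known in advance, and neither is any tree or cactus representing it.

**Theorem 5.1.** *There is a randomized $O(\log^{10} n)$-competitive algorithm for online covering of crossing families. It uses $n^{O(\log n)}$ operations per time step.*

Fix a vertex $r$. The members that avoid $r$ form an intersecting family. So do the complements of the members that contain $r$. A set and its complement are crossed by the same edges. At the price of a factor of 2, we may therefore assume that each $\mathcal F_i$ is intersecting and that no member contains $r$.

For distinct $u,v$, let $\mathcal F_i(u,v)$ consist of the members that contain $u$ but not $v$. This is a $(u,v)$-ring that grows with $i$. Let $d_i(u,v)$ be the least cost of covering it. Then $d_i$ is nondecreasing in $i$. It also obeys the triangle inequality, since $\mathcal F_i(u,w)\subseteq\mathcal F_i(u,v)\cup\mathcal F_i(v,w)$.

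An **arborescence** gives each vertex other than $r$ one outgoing arc, so that all vertices reach $r$. If $\mathcal F_i(u,v)$ is covered for every arc $(u,v)$ of an arborescence, then $\mathcal F_i$ is covered, because the path from any vertex of a member to $r$ leaves that member. Let $A_i$ be the least $d_i$-cost of an arborescence.

**Lemma 5.2.** $A_i\le 2\,OPT_i$.

*Proof.* By the theorem of Edmonds and Fulkerson [7, 9], $A_i=\sum_U y_U$ for some positive weights $y_U$ on a laminar family of nonempty subsets of $V-\{r\}$, where
$$\sum_{U:\,u\in U,\ v\notin U}y_U\le d_i(u,v)\qquad\text{for all }u\ne v. \tag{4}$$

Let $M(u,w)$ be the smallest member containing both $u$ and $w$, or $V$ if there is none. If $v\in M(u,w)$, then no member of $\mathcal F_i(u,v)$ contains $w$. This has two consequences for $v\ne u$:

- $d_i(u,v)=0$ when $v\in M(u,u)$;
- $d_i(u,v)\le c_{uw}$ when $uw$ is an edge and $v\in M(u,w)$.

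Let $O$ be an optimal cover, and take a set $U$ of the laminar family. By (4) and the first consequence, $M(u,u)\subseteq U$ for every $u\in U$. So $U$ contains a member. Let $T$ be a maximal member inside $U$, and choose an edge $uw\in O$ with $u\in T$ and $w\notin T$.

We claim that $M(u,w)\not\subseteq U$. Otherwise $M(u,w)$ would be a member meeting $T$, and $T\cup M(u,w)$ would be a larger member inside $U$. Charge $y_U$ to the ordered pair $(u,w)$.

The sets charged to $(u,w)$ all contain $u$, so they form a chain. The largest of them misses some $v\in M(u,w)$, and hence all of them miss $v$. By (4) and the second consequence, their total weight is at most $c_{uw}$. Each edge of $O$ gives two ordered pairs, and the lemma follows. ∎

The next lemma is a standard form of height reduction [24]. We include its short proof.

**Lemma 5.3.** *Let $H=\lfloor\log_2 n\rfloor+1$. There is an arborescence of depth at most $H$ and $d_i$-cost at most $HA_i$, in which every arc costs at most $A_i$.*

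*Proof.* Consider any tree directed toward its root, in which each subtree hanging from the root has at most $p$ vertices. We show by induction on $p$ that one can obtain depth at most $\lfloor\log_2p\rfloor+1$ while multiplying the cost by at most the same number. We use only arcs from vertices to their ancestors, which gives the last claim of the lemma. The case $p=1$ is clear.

Treat each hanging subtree separately, together with its arc to the root. Choose a vertex $x$ whose removal leaves components of at most $p/2$ vertices. Join $x$ directly to the root, which costs at most as much as the subtree. Then apply induction to the tree below $x$, with root $x$. Apply it also to what remains after deleting $x$ and its descendants, with the old root. These two trees share no arc, so both bounds follow. ∎

We use the following result of Alon, Awerbuch, Azar, Buchbinder, and Naor [1]. Suppose that a rooted tree with $K$ nodes and nonnegative edge costs is given in advance. At most $K$ *groups* of nodes arrive online, and some node of each group must be connected to the root. Then a randomized polynomial-time algorithm achieves competitive ratio $O(\log^3K)$.

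*Proof of Theorem 5.1.* Buy all edges of cost zero; this suffices while $A_i=0$. The values $A_i$ are nondecreasing and computable in polynomial time. By doubling and Lemma 5.2, it is enough to serve all steps with $A_i\le\Lambda$ at expected cost $O(\Lambda\log^{10}n)$, for a given $\Lambda>0$.

Build a tree $\mathcal T$ whose nodes are the sequences
$$\big((v_1,B_1),\dots,(v_\ell,B_\ell)\big),\qquad 0\le\ell\le H.$$
Here the $v_j$ are distinct vertices other than $r$, and $B_j\in\{\Lambda/n,2\Lambda/n,\dots,\Lambda\}$. Put $v_0=r$. The parent of a nonempty sequence is obtained by deleting its last entry, and the edge to the parent costs $B_\ell$. The tree has $K=n^{O(\log n)}$ nodes.

A node is **valid** in step $i$ if $d_i(v_j,v_{j-1})\le B_j$ for all $j$. In step $i$, for each $v\ne r$, we give the algorithm of [1] the group of valid nodes whose last vertex is $v$, unless it has seen that group before. Each of the at most $n^3$ conditions $d_i(u,v)\le B$ turns false at most once. So there are $O(n^4)$ groups in all, which is at most $K$ for large $n$.

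When that algorithm buys the edge above a node, we start an independent copy of the algorithm of Section 4. The copy works on the rings $\mathcal F_i(v_\ell,v_{\ell-1})$ with budget $B_\ell$, and it runs until it expires.

We first check feasibility. In step $i$, each $v\neq r$ is the last vertex of a valid node that is connected to the root of $\mathcal T$. By Lemma 4.4, no copy along that path has expired. So these copies cover all the rings along a path from $v$ to $r$. Hence $\mathcal F_i$ is covered.

For the cost, apply Lemma 5.3 in the last step served. Round the cost of each arc up to a positive multiple of $\Lambda/n$. The paths from $r$ in this arborescence give a subtree of $\mathcal T$ of cost at most $(H+1)\Lambda$. Since $d_i$ is nondecreasing, its nodes are valid in all earlier steps as well, so it serves every group.

The groups depend only on the input. The edges bought in $\mathcal T$ therefore have expected cost
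$$O(H\Lambda\log^3K)=O(\Lambda\log^7n).$$
By Lemma 4.4, running the copies multiplies this by $O(\log^3n)$. ∎

We have not tried to optimize the exponent in Theorem 5.1.

## 6 Conclusion

Proper functions and uncrossable families have the same primal-dual guarantee offline, but they differ online. An online counterpart of [13, 23] that treats each phase as an arbitrary growing uncrossable family must be randomized, and it cannot have logarithmic ratio.

The first open question is whether all uncrossable families admit a polylogarithmic ratio. Section 5 relies on the members containing a given vertex being closed under union and intersection. This can fail when only the differences $X-Y$ and $Y-X$ belong to the family. Even for rings, the exact ratio between $\log^2 n$ and $\log^3 n$ is open.

The second question concerns pairwise requests in a known network, where Hajiaghayi and Seddighin [16] ask for a polylogarithmic ratio with exact connectivity. Our lower bound works because the matchings at the junctions are hidden, and we do not know how to hide them in a fixed graph. What the bound does show is that an $o(\log^2 n)$ ratio there cannot come from an online rounding scheme that works for all growing uncrossable families.

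## References

1. Alon, N., Awerbuch, B., Azar, Y., Buchbinder, N., Naor, J.: A general approach to online network optimization problems. ACM Transactions on Algorithms 2 (2006)
2. Alon, N., Awerbuch, B., Azar, Y., Buchbinder, N., Naor, J.: The online set cover problem. SIAM Journal on Computing 39 (2009)
3. Bamas, E., Li, S., Rohwedder, L.: Randomized rounding over dynamic programs. arXiv:2511.03490 (2025)
4. Berman, P., Coulston, C.: On-line algorithms for Steiner tree problems. In: STOC (1997)
5. Chakrabarty, D., Ene, A., Krishnaswamy, R., Panigrahi, D.: Online buy-at-bulk network design. SIAM Journal on Computing 47 (2018)
6. Coester, C., Lee, J.R.: Pure entropic regularization for metrical task systems. In: COLT (2019)
7. Edmonds, J.: Optimum branchings. Journal of Research of the National Bureau of Standards 71B (1967)
8. Frank, A.: Kernel systems of directed graphs. Acta Scientiarum Mathematicarum 41 (1979)
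9. Fulkerson, D.R.: Packing rooted directed cuts in a weighted directed graph. Mathematical Programming 6 (1974)
10. Garg, M., Hommelsheim, F., Lindermayr, A.: Optimal online weighted connectivity augmentation. arXiv:2610.42046 (2026)
11. Garg, M., Subramanian, A.: Online connectivity augmentation. arXiv:2606.18160 (2026)
12. Geulen, S., Vöcking, B., Winkler, M.: Regret minimization for online buffering problems using the weighted majority algorithm. In: COLT (2010)
13. Goemans, M.X., Goldberg, A.V., Plotkin, S., Shmoys, D.B., Tardos, É., Williamson, D.P.: Improved approximation algorithms for network design problems. In: SODA (1994)
14. Goemans, M.X., Williamson, D.P.: A general approximation technique for constrained forest problems. SIAM Journal on Computing 24 (1995)
15. Gupta, A., Krishnaswamy, R., Ravi, R.: Online and stochastic survivable network design. SIAM Journal on Computing 41 (2012)
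16. Hajiaghayi, M., Seddighin, S.: Online survivable network design with arbitrarily small connectivity loss. arXiv:2611.16521 (2026)
17. Hathcock, D., Subramanian, A., Umboh, S.W., Zlatin, M.: Weighted and unweighted online connectivity augmentation via geometric hitting set. arXiv:2611.08570 (2026)
18. Imase, M., Waxman, B.M.: Dynamic Steiner tree problem. SIAM Journal on Discrete Mathematics 4 (1991)
19. Jain, K.: A factor 2 approximation algorithm for the generalized Steiner network problem. Combinatorica 21 (2001)
20. Kumabe, S., Yoshida, Y.: Lipschitz continuous algorithms for graph problems. In: FOCS (2023)
21. Naor, J., Umboh, S.W., Williamson, D.P.: Tight bounds for online weighted tree augmentation. Algorithmica 84 (2022)
22. Qian, J., Umboh, S.W., Williamson, D.P.: Online constrained forest and prize-collecting network design. arXiv:1702.04871 (2017)
23. Williamson, D.P., Goemans, M.X., Mihail, M., Vazirani, V.V.: A primal-dual approximation algorithm for generalized Steiner network problems. Combinatorica 15 (1995)
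24. Zelikovsky, A.: A series of approximation algorithms for the acyclic directed Steiner tree problem. Algorithmica 18 (1997)
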